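# Complete depolarization of finite subsystems in an interacting integrable spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Choi echo, the purity of the Choi state of a subsystem's reduced dynamics, was recently found to give false positives for quantum chaos. The evidence was numerical and concerned one spin in a chain of seven, and it was suggested that larger subsystems might remove the ambiguity. We prove that no fixed subsystem size does. In the *XXZ* chain with $|J_z|\le|J_{xy}|$, with or without a local defect, the echo of $k$ adjacent spins converges to its minimum $4^{-k}$ when averaged over time, position, and random product states of the environment. This holds for every $k$, however the chain length and the averaging time tend to infinity. We first show that a homogeneous nearest-neighbor chain reaches this minimum for all $k$ if and only if its infinite-temperature two-point functions decay, uniformly in space and on time average. We then prove that decay for the interacting *XXZ* chain using its boost operator. No assumption on energy gaps or Bethe eigenstates is made.

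## I. Introduction

Quantum many-body chaos is conventionally identified through random-matrix correlations in the spectrum [1]. Since large spectra are hard to resolve, there is interest in probes that need access to only a few spins [2]. De Leon, Gonzalez, and Diaz-Mejia [3] studied one such probe, the purity of the Choi state of the reduced dynamics, which they named the Choi echo. For the first spin of a seven-site *XXZ* chain with $J_{xy}/J_z>1$, they found the same equilibrium echo in the integrable chain and in the chain made chaotic by a defect. They proposed looking for a threshold in subsystem size beyond which the two cases separate.

Deciding this requires control of relaxation in a specific interacting Hamiltonian, which existing theorems do not provide. Random product states are known to thermalize in translation-invariant systems with nondegenerate energy gaps [4], and this has been extended to finite-temperature ensembles [5]. However, the clean *XXZ* chain is degenerate, and a defect breaks translation invariance. Thermalization also follows from the absence of simple slow operators [6], but integrable chains possess such operators. Unconditional results are available for the *XY* chain [7], for Clifford dynamics [8], and, with subsystems that grow with the chain, for an infinitesimally perturbed *XX* chain [9]. These rest on free-fermion or Clifford structure. For the interacting *XXZ* chain, transport exponents have recently been derived (see Ref. [10] and references therein). They describe the second spatial moment of a spin correlation, which does not determine the reduced channel.

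Here we give a necessary and sufficient condition for the echo to reach its minimum (Theorem 1). We verify it for the *XXZ* chain by showing that the infinite-temperature dynamics is mixing (Theorem 2). The false positive of Ref. [3] then becomes a theorem in the thermodynamic limit, for subsystems of every fixed size and throughout the anisotropy range where it was observed (Theorem 3). The result concerns typical positions in an open chain and every position in a clean ring. It does not single out the end spin used in Ref. [3].

Section II expresses the echo through operator size. Section III states the general criterion. Section IV treats the *XXZ* chain, and Sec. V concludes. The longer proofs are in the Appendices.

## II. Mathematical Framework

### A. Spin chains and operator space

Let $\tau$ be the normalized trace, $\langle a,b\rangle=\tau(a^\dagger b)$, and $\|a\|^2=\langle a,a\rangle$. The operator norm of an observable is $\|a\|_\infty$. For linear maps, $\|\cdot\|$ is the induced norm. Pauli strings $P$ form an orthonormal basis, and the weight $w(P)$ counts nonidentity factors. The normalized partial trace $\mathcal P_X$ projects orthogonally onto operators supported in $X$.

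Fix a two-spin Hamiltonian $h$, and let $h_x$ be its copy on $(x,x+1)$. On the cycle $\mathbb Z_L$ we consider

$$H_L=\sum_x\big(h^{(L)}_x+v^{(L)}_x\big).\tag{1}$$

The bond terms $h_x^{(L)}$ are uniformly bounded, and the one-site terms $v^{(L)}_x$ are arbitrary. We require $h_x^{(L)}=h_x$ and $v_x^{(L)}=0$ for all but $o(L)$ sites. This covers rings, open chains, and local defects. We write $a(t)=\mathcal U_ta=e^{iH_Lt}ae^{-iH_Lt}$.

We use the Lieb-Robinson bound in the following form [11]. If $a$ is supported in $X$, and $X_n$ is the $n$-neighborhood of $X$, then

$$\|(1-\mathcal P_{X_n})\,\mathcal U_sa\|\le C|X|\,\|a\|_\infty e^{-n},\qquad |s|\le T_0.\tag{2}$$

Here $C$ depends only on $T_0$ and the bond strength. An estimate of the same form bounds the effect of changing the Hamiltonian outside $X_n$.

On the infinite homogeneous chain, let $\mathfrak H$ be the Hilbert-space completion of the traceless local operators. Let $\mathfrak M$ be the von Neumann algebra generated by the local operators in the state $\tau$. The dynamics is $\mathcal U_t=e^{it\mathcal L}$, with $\mathcal La=\sum_x[h_x,a]$. It commutes with the right shift $\mathcal T$. Since $\mathcal T$ permutes nonidentity strings freely, its spectrum on $\mathfrak H$ is absolutely continuous. The two-point functions are

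$$C_{ba}(x,t)=\langle\mathcal T^xb,\mathcal U_ta\rangle .$$

### B. Choi purity and operator size

Let $S=\{x+1,\dots,x+k\}$, and let the remaining spins $E$ start in independent Haar-random states, with joint density matrix $\psi_E$. The reduced channel is

$$\mathcal E_t(\rho)=\mathrm{Tr}_E\big[e^{-iH_Lt}(\rho\otimes\psi_E)e^{iH_Lt}\big].$$

Its Choi state $\mathcal D_x(t)$ is obtained by applying $\mathcal E_t$ to half of a maximally entangled state. The purity of $\mathcal D_x(t)$ is at least $4^{-k}$, with equality only for the completely depolarizing channel. We study

$$\mathcal K_k(L,T)=\frac1L\sum_x\frac1T\int_0^T\mathbb E\,\mathrm{Tr}[\mathcal D_x(t)^2]\,dt .\tag{3}$$

Expanding in Pauli strings $A,A'$ on $S$ gives

$$\mathrm{Tr}\,\mathcal D_x^2=4^{-k}\sum_{A,A'}\big(2^{-k}\mathrm{Tr}[A\,\mathcal E_t(A')]\big)^2 .$$

Haar-random product states satisfy

$$\mathbb E\,\langle P\rangle_\psi\langle P'\rangle_\psi=3^{-w(P)}\delta_{PP'}.\tag{4}$$

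Expanding $A(t)$ in strings therefore yields

$$4^k\,\mathbb E\,\mathrm{Tr}[\mathcal D_x(t)^2]-1=\sum_{A\ne\mathbb I}\sum_P3^{-w_E(P)}\langle P,A(t)\rangle^2,\tag{5}$$

where $w_E$ is the weight in $E$, so $w-k\le w_E\le w$. This is the channel form of a known relation between product-state fluctuations and operator size [6,12]. The echo approaches its minimum exactly when every component of $A(t)$ with bounded weight disappears.

## III. Choi echo: a criterion for complete depolarization

Write $\overline F=\limsup_{T\to\infty}T^{-1}\int_0^TF(t)\,dt$.

**Theorem 1.** *For any family of chains (1), the following are equivalent.*

*(a) For every $k$, $\mathcal K_k(L,T)\to4^{-k}$ as $\min(L,T)\to\infty$.*

*(b) $\overline{\sum_x|C_{ba}(x,t)|^2}=0$ for all traceless local $a,b$.*

*(c) $\overline{\sup_x|C_{ba}(x,t)|^2}=0$ for all traceless local $a,b$.*

Condition (c) refers only to the infinite chain. Statement (a) also covers times far beyond the Heisenberg time of a finite chain, and is unaffected by its boundaries and defects.

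Two implications are short. Call a nonidentity string supported within $r$ consecutive sites a *cluster*, and define

$$\delta_{r,L}(s)=\frac1L\sum_{\text{clusters }P,Q}\langle Q,\mathcal U_sP\rangle^2\le4^r .\tag{6}$$

The $o(L)$ clusters $P$ within any fixed distance of an inhomogeneity contribute at most $1/L$ each. By the Lieb-Robinson bound, $\delta_{r,L}(s)$ thus converges to a limit $\delta_r(s)$. This limit is even in $s$. It is the sum of $\sum_x|C_{ba}(x,s)|^2$ over the finitely many cluster shapes $a,b$. Hence (b) says that $\overline{\delta_r}=0$ for all $r$. Equation (5) gives

$$4^r\mathcal K_r(L,T)-1\ge\frac{3^{-r}}T\int_0^T\delta_{r,L}(t)\,dt ,$$

so (a) implies (b). Clearly (b) implies (c).

Each converse must exclude a way of retaining information. First, a local operator could disperse like a free wave, so that (c) holds while the sum in (b) stays finite. Appendix B shows that such a wave would be an exactly Gaussian field, which qubits cannot support. Second, $A(t)$ could split into a few distant pieces. These contribute to Eq. (5) but to no two-point function. Appendix A excludes this with a bound on mutual information.

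## IV. Model System and Analytical Results

### A. *XXZ* model with a local defect

The Hamiltonian studied in Ref. [3] is

$$H=\frac14\sum_{x=1}^{L-1}\big[J_{xy}(X_xX_{x+1}+Y_xY_{x+1})+J_zZ_xZ_{x+1}\big]+\frac\varepsilon2Z_d,\tag{7}$$

where $X,Y,Z$ are the Pauli matrices. It is integrable at $\varepsilon=0$, and a bulk defect is found numerically to produce level repulsion [3,13]. We assume $J_{xy}\ne0$ and $\Delta=J_z/J_{xy}\in[-1,1]$. Up to a constant and a rescaling of time, the bond term is

$$h=\tfrac12(X\otimes X+Y\otimes Y)+\tfrac\Delta2(Z\otimes Z-\mathbb I).\tag{8}$$

An operator is *neutral* if it is invariant under global rotations about the $z$ axis.

Integrability enters through the boost $\mathcal Ba=\sum_xx\,[h_x,a]$, which is known to shift the spectral parameter of the transfer matrix [14]. We need the following version of that fact on $\mathfrak H$, proved in Appendix C.

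**Lemma 1.** *The operators $\mathcal L$ and $\mathcal B$ are essentially self-adjoint on local operators. The unitaries*

$$\mathcal T_u=e^{iu\mathcal B}\,\mathcal T\,e^{-iu\mathcal B},\qquad u\in\mathbb R,$$

*commute with each other and act as automorphisms of $\mathfrak M$. For local $a$, the map $u\mapsto\mathcal T_ua$ is real analytic, with derivative $i\mathcal L\mathcal Ta$ at $u=0$. For neutral $a\in\mathfrak H$, $\mathcal T_ua\to a$ as $u\to\pm\infty$.*

### B. Results

#### 1. Mixing at infinite temperature

**Theorem 2.** *For the interaction (8) with $|\Delta|\le1$, and all $a,b\in\mathfrak H$,*

$$\lim_{|t|\to\infty}\ \sup_x|C_{ba}(x,t)|=0 .$$

*Moreover, $\mathcal L$ has purely absolutely continuous spectrum on $\mathfrak H$.*

The proof averages over small boosts. It is a lattice analog of the way Lorentz covariance smooths the energy-momentum spectrum in field theory [15].

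*Proof. Step 1: joint spectral representation.* Identify $\mathfrak H$ with a space $L^2(\Omega)$ on which all $\mathcal T_u$ act by multiplication. For a Pauli string $a$, the local power series of $\mathcal T_ua$ converge absolutely in norm, hence almost everywhere. The strings are a countable basis, so the sets $\{a\ne0\}$ cover almost all of $\Omega$. We may therefore write $\mathcal T_u=e^{ip(u)}$, with $p$ real analytic in $u$ at almost every point of $\Omega$.

Multiplication by $p'(0)$ is self-adjoint and agrees with $\mathcal L$ on local operators, so it equals $\mathcal L$. In particular, $\mathcal U_t$ is the strong limit of $(\mathcal T_{t/n}\mathcal T_0^{-1})^n$. Conjugation by $e^{is\mathcal B}$ sends $\mathcal T_u$ to $\mathcal T_{u+s}$. Thus

$$e^{is\mathcal B}\,\mathcal T^x\mathcal U_t\,e^{-is\mathcal B}=e^{i[xp(s)+tp'(s)]}.\tag{9}$$

*Step 2: for each real $v$, the set where $p''+vp'\equiv0$ is null.* This equation is equivalent to $p(u)=p(0)+\phi(u)p'(0)$, with $\phi(u)=\int_0^ue^{-vu'}du'$. The vectors supported on the set are therefore exactly those fixed by all the automorphisms

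$$\Theta_u=\mathcal T_u\mathcal T^{-1}\mathcal U_{-\phi(u)} .$$

Let $\xi\in\mathfrak H$ be fixed and neutral. By Lemma 1, $\mathcal T\mathcal U_{\phi(u)}\xi\to\xi$ as $u\to\pm\infty$. In at least one of these limits $\phi$ diverges, so the orbit $\mathcal U_t\xi$ converges in norm. A convergent orbit of a unitary group is constant. Hence $\mathcal T\xi=\xi$, and $\xi=0$.

Now suppose the fixed space is nonzero. It is rotation invariant, so some traceless local operator of definite rotation charge has a nonzero projection $A$ onto it, with the same charge. By the mean ergodic theorem, $A$ is a limit of convex combinations of automorphic images of that operator. Thus $A\in\mathfrak M$. Both $A^\dagger A$ and $A^\dagger\mathcal T(A)$ are fixed and neutral, so they are scalars. Then $A$ is a multiple of a unitary and $\mathcal TA\propto A$. This is impossible in $\mathfrak H$.

*Step 3: averaging over boosts.* For traceless local $a$, we have $\|e^{-is\mathcal B}a-a\|\le|s|\,\|\mathcal Ba\|$. Averaging Eq. (9) over $s\in[0,\eta]$ gives

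$$|\langle a,\mathcal T^x\mathcal U_ta\rangle|\le2\eta\|a\|\|\mathcal Ba\|+\int_\Omega|a|^2\,\Big|\frac1\eta\int_0^\eta e^{i[xp(s)+tp'(s)]}ds\Big| .\tag{10}$$

Take any sequence $(x_n,t_n)$ with $|t_n|\to\infty$. Pass to a subsequence whose direction converges to a unit vector $(e_1,e_2)$. After division by $|(x_n,t_n)|$, the phase converges in $C^2[0,\eta]$ to $e_1p+e_2p'$.

By Step 2, at almost every point of $\Omega$ this analytic function is nonconstant. For $e_2=0$ this follows from the case $v=0$. It therefore has finitely many critical points in $[0,\eta]$. Integration by parts outside small neighborhoods of them shows that the inner integral in Eq. (10) tends to zero. Dominated convergence and $\eta\to0$ prove the decay for $b=a$. Polarization and density give the general case.

Finally, let $N\subset\mathbb R$ be a Borel set of measure zero. Then

$$\|1_N(\mathcal L)e^{-is\mathcal B}a\|^2=\int_\Omega|a|^2\,1_N(p'(s)).$$

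Since $p'$ is analytic and nonconstant, the integral of this expression over $s$ vanishes. The left side is continuous in $s$, so $1_N(\mathcal L)a=0$. ∎

#### 2. False positives for every subsystem size

**Theorem 3.** *Consider the chain (7) with $J_{xy}\ne0$ and $|J_z|\le|J_{xy}|$, with open or periodic boundaries. For every $k$,*

$$\lim_{\min(L,T)\to\infty}\ \sup_{\varepsilon,d}\ \big|\mathcal K_k(L,T)-4^{-k}\big|=0.\tag{11}$$

*On the ring with $\varepsilon=0$, the echo of each individual block has the same limit.*

*Proof.* Any choice of $\varepsilon$ and $d$ as functions of $L$ gives a family of the form (1). Theorem 2 supplies condition (c), and Theorem 1 gives (a). Since the choice is arbitrary, the convergence is uniform. On the clean ring all positions are equivalent. ∎

### C. Discussion

The excess $\mathrm{Tr}\,\mathcal D^2-4^{-k}$ equals $\mathrm{Tr}[(\mathcal D-\mathbb I/4^k)^2]$. By Markov's inequality, the channel itself is therefore arbitrarily close to complete depolarization, except for a vanishing fraction of positions, times, and environment states. No chaotic Hamiltonian can have a smaller limiting echo than the integrable chain.

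The same conclusion holds for the subsystem purity used in Refs. [2,3]. If the block also starts in a random product state, then $2^k\,\mathbb E\,\mathrm{Tr}\rho_S^2-1$ is the right side of Eq. (5) with $w$ in place of $w_E$. Its average thus tends to zero, and random product states thermalize locally. This is consistent with the conservation laws, since such states have infinite-temperature charge densities up to fluctuations of order $L^{-1/2}$.

The average over positions cannot be dropped from Eq. (11). Let $H_0$ be the Hamiltonian without the defect. Energy conservation gives $\|Z_d(t)-Z_d\|\le4\|H_0\|_\infty/|\varepsilon|$. For $|\varepsilon|\gg L$, Eq. (5) then keeps the echo of the defect spin above $1/2-o(1)$. Boundaries can also retain memory through edge modes [16], so the end spin needs a separate analysis.

## V. Conclusions

In a homogeneous chain, the equilibrium Choi echoes of all finite blocks are minimal exactly when two-point functions decay in the sense of Theorem 1. The integrable *XXZ* chain with $|J_z|\le|J_{xy}|$ has this property. Consequently, no fixed subsystem size lets the limiting echo at a typical position separate it from a chaotic chain.

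Three questions remain open. Our proof gives no rate, so finite-size corrections, or blocks that grow with $L$, may still detect integrability. The end spin of the open chain is not covered. For $|J_z|>|J_{xy}|$, Theorem 1 still applies, but the gates of Appendix C become periodic in $u$, and Step 2 needs a different argument.

## Appendix A: Proof that (b) implies (a)

Fix a nonidentity string $A$ on $k$ consecutive sites, with translates $A_x$. Fix also $m$ and the cluster size $r$. For $R\ge r$, let $\Pi_R$ project onto the span of strings $\mathbf Q=Q_1\cdots Q_m$ made of $m$ clusters at mutual distances greater than $R$. This decomposition is unique up to order.

Let $\mathrm{dist}_H$ be the Hausdorff distance between supports. Given $s$ and $\ell$, define a real matrix on clusters by

$$\chi_{QP}=\langle Q,\mathcal U_sP\rangle\ \ \text{if }\mathrm{dist}_H(P,Q)\le\ell,\qquad\chi_{QP}=0\ \ \text{otherwise}.$$

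For $R>r+4\ell$, define a map $M$ into the range of $\Pi_R$ by

$$\langle\mathbf Q,MO\rangle=\sum_{P_1,\dots,P_m}\prod_j\chi_{Q_jP_j}\ \langle P_1\cdots P_m,O\rangle .$$

### 1. Distant clusters evolve independently

**Lemma 2.** *Given $T_0,\eta>0$, there is $\ell$ such that, for all large $R$, all $L$, and $|s|\le T_0$,*

$$\|\chi\|\le2,\qquad\|\Pi_R\,\mathcal U_s\,\Pi_{R-2\ell}-M\|\le\eta .$$

*Proof.* Apply Eq. (2) to $\mathcal U_s\mathbf P$ or to $\mathcal U_{-s}\mathbf Q$. This gives

$$|\langle\mathbf Q,\mathcal U_s\mathbf P\rangle|\le C'e^{-\mathrm{dist}_H(\mathbf P,\mathbf Q)} .$$

At most $[4^rm(r+2n)]^m$ strings of $m$ clusters lie within distance $n$ of a given one. By the Schur test, the entries with distance above $\ell$ form a matrix whose norm tends to zero as $\ell\to\infty$, uniformly in $R$, $L$, and $s$. Choose $\ell$ so that this norm is at most $\eta/2$, and at most $1$ in the case $m=1$. The latter condition gives $\|\chi\|\le2$.

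In each remaining entry the clusters are matched uniquely, with $\mathrm{dist}_H(P_j,Q_j)\le\ell$. Write $\mathcal U_s\mathbf P=\prod_j\mathcal U_sP_j$. Project each factor onto the $\lfloor R/2-\ell\rfloor$-neighborhood of $P_j$. These neighborhoods are disjoint and contain the respective $Q_j$. The trace then factorizes into $\prod_j\chi_{Q_jP_j}$, with an error $O(e^{-R/2})$ at fixed $\ell$. The number of such entries in each row and column is bounded independently of $R$ and $L$. A second Schur test completes the proof. ∎

### 2. An information bound

**Lemma 3.** *If $\|\chi\|\le2$ and $R>r+4\ell$, then for every $t$,*

$$\frac1L\sum_x\|MA_x(t)\|^2\le c\,\delta_{r,L}(s),$$

*where $c$ depends only on $k,m,r$.*

*Proof.* Let $\psi$ be a Haar-random product state of the whole chain. Put $\zeta_P=3^{w(P)}\langle P\rangle_\psi$ and $f_x=\langle A_x(t)\rangle_\psi$. Introduce a noisy record, indexed by clusters,

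$$W_Q=\sum_P\chi_{QP}\zeta_P+g_Q,$$

where the $g_Q$ are independent standard Gaussians. With $W_{\mathbf Q}=\prod_jW_{Q_j}$, Eq. (4) gives

$$\mathbb E[f_xW_{\mathbf Q}]=\langle\mathbf Q,MA_x(t)\rangle .\tag{A1}$$

Each $W_Q$ has mean zero and depends only on $g_Q$ and on spins within distance $\ell$ of $Q$. The covariance matrix $\Sigma$ of the record obeys $\|\Sigma\|\le4\cdot3^r+1$. Since $R>r+4\ell$, a cluster of $\mathbf Q$ is within distance $2\ell$ of at most one cluster of $\mathbf Q'$, and conversely. Independence then yields

$$\mathbb E[W_{\mathbf Q}W_{\mathbf Q'}]=\sum_{\pi\in S_m}\prod_j\Sigma_{Q_jQ'_{\pi(j)}} .$$

Hence $\mathbb E(\sum_{\mathbf Q}z_{\mathbf Q}W_{\mathbf Q})^2\le c_1|z|^2$, with $c_1=m!\,(4\cdot3^r+1)^m$. In Eq. (A1) we may replace $f_x$ by $\hat f_x=\mathbb E[f_x|W]$. The Cauchy-Schwarz inequality gives

$$\|MA_x(t)\|^2\le c_1\,\mathbb E\hat f_x^2 .\tag{A2}$$

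We bound the right side by a standard information-theoretic argument [17]. Split $\mathbb Z_L$ into at most $2k$ classes, so that within each class the $A_x$ have disjoint supports. Let $\theta$ be a real vector supported on one class. Jensen's inequality and $\mathbb E\langle\cdot\rangle_\psi=\tau$ give

$$\mathbb E\,e^{\theta\cdot f}\le\tau\big(e^{\sum_x\theta_xA_x(t)}\big)=\prod_x\cosh\theta_x\le e^{|\theta|^2/2}.$$

Let $D_W$ be the relative entropy of the conditional law of $\psi$ given $W$ with respect to its original law. The Gibbs variational inequality gives $\theta\cdot\hat f\le D_W+|\theta|^2/2$. Choosing $\theta=\hat f$ on the class shows that $\sum_{x\in\text{class}}\hat f_x^2\le2D_W$.

The mean of $D_W$ is the mutual information of $\psi$ and $W$. It is at most the mean relative entropy of the law of $W$ given $\psi$ with respect to pure noise. Thus

$$2\,\mathbb ED_W\le\mathbb E|\chi\zeta|^2\le3^r\sum_{P,Q}\chi_{QP}^2\le3^rL\,\delta_{r,L}(s).$$

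Summing over classes and using Eq. (A2) proves the lemma, with $c=2k\,3^rc_1$. ∎

### 3. Time averaging

Take any sequence with $L,T\to\infty$. Pass to a subsequence along which the limits

$$\pi_R=\lim\frac1{LT}\sum_x\int_0^T\|\Pi_RA_x(t)\|^2dt$$

exist for all $m,r,R$. They decrease with $R$ and are unchanged by a bounded shift of $t$.

As in the RAGE theorem [18], for any unit vector $O$ we have

$$\begin{aligned}\Big(\frac1{T_0}\int_0^{T_0}\|\Pi_R\mathcal U_sO\|^2ds\Big)^2&\le\Big\|\frac1{T_0}\int_0^{T_0}\mathcal U_{-s}\Pi_R\mathcal U_sO\,ds\Big\|^2\\&\le\frac1{T_0^2}\iint\|\Pi_R\,\mathcal U_{s'-s}\Pi_R\,\mathcal U_sO\|\,ds\,ds'.\end{aligned}$$

Set $O=A_x(t)$, and take $M$ at time $s'-s$. By Lemma 2, the last integrand is at most

$$\|MA_x(t+s)\|+\eta+\|(\Pi_{R-2\ell}-\Pi_R)A_x(t+s)\| .$$

Averaging over $x$ and $t$, and using Lemma 3 and Jensen's inequality, we obtain

$$\pi_R^2\le\frac1{T_0^2}\iint\sqrt{c\,\delta_r(s'-s)}\,ds\,ds'+\eta+\sqrt{\pi_{R-2\ell}-\pi_R}.$$

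Let $R\to\infty$, which removes the last term. Then let $\eta\to0$ and $T_0\to\infty$. By (b), $\lim_R\pi_R=0$ for all $m$ and $r$.

It remains to cover all strings of weight at most $w$. Fix $\eta>0$ and set $R_0=1$. For $j=0,\dots,w$, put $r_j=wR_j$. Choose $R_{j+1}>r_j$ so that, for cluster size $r_j$, the sum of $\pi_{R_{j+1}}$ over $m\le w$ is at most $\eta$.

A nonidentity string of weight at most $w$ has at most $w$ spacings between cyclically consecutive support sites. One of the $w+1$ intervals $(R_j,R_{j+1}]$ therefore contains no spacing. For large $L$, cutting at the spacings above $R_{j+1}$ splits the string into at most $w$ clusters of size $r_j$, at distances greater than $R_{j+1}$.

The averaged squared norm of the part of $A_x(t)$ with weight at most $w$ is thus asymptotically at most $(w+1)\eta$. Since $\eta$ is arbitrary, it tends to zero. Heavier strings contribute at most $3^{k-w}$ per operator $A$ to Eq. (5). Letting $w\to\infty$ proves (a). ∎

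## Appendix B: Proof that (c) implies (b)

### 1. Failure of (b) produces a sharp mode

It suffices to treat Pauli strings $a,b$. Let $\mu$ be the joint spectral measure of $(\mathcal T,\mathcal L)=(e^{iq},\omega)$ in the vector $a$. Translates of $a$ are orthonormal, so $\mu=\frac{dq}{2\pi}\mu_q(d\omega)$ with probability measures $\mu_q$.

The cross measure of $b$ and $a$ has the form $\varphi\mu$, where $|\varphi|^2\mu$ is dominated by the spectral measure of $b$. Hence $\int|\varphi|^2d\mu_q\le1$ for almost every $q$. By Parseval's identity,

$$\sum_x|C_{ba}(x,t)|^2=\int\frac{dq}{2\pi}\Big|\int e^{it\omega}\varphi\,d\mu_q\Big|^2 .$$

If almost every $\mu_q$ has no atoms, Wiener's theorem and dominated convergence give (b).

Suppose instead that atoms occur for a set of $q$ of positive measure. Every atom is a quantile of $\mu_q$ at some rational level, and quantiles are measurable in $q$. So there are a set $\Lambda$ of positive measure and a measurable function $\epsilon$ with $\mu_q(\{\epsilon(q)\})>0$ on $\Lambda$. For $f\in L^2(\Lambda,dq/2\pi)$, define by functional calculus

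$$\xi(f)=f(q)\,\mu_q(\{\epsilon(q)\})^{-1/2}\,1_{\{\omega=\epsilon(q)\}}\;a .$$

This map is an isometry into $\mathfrak H$, and $\mathcal T\xi(f)=\xi(e^{iq}f)$. Put $g_t=1_\Lambda e^{it\epsilon}$. Then $\mathcal U_t\xi(f)=g_t(\mathcal T)\xi(f)$, and the Fourier coefficients of $g_t$ are

$$\hat g_t(x)=\langle\mathcal T^x\xi(1_\Lambda),\mathcal U_t\xi(1_\Lambda)\rangle,\qquad\sum_x|\hat g_t(x)|^2\le1 .$$

Condition (c) extends to $\mathfrak H$ by density. Thus $\gamma_t=\sup_x|\hat g_t(x)|$ tends to zero along some sequence $t_n$.

### 2. The mode is Gaussian

In classical ergodic theory, spectral constraints can force a process to be Gaussian, and Gaussian processes with an absolutely continuous spectral part have infinite entropy [19]. We prove the quantum statements that we need directly.

Self-adjoint vectors of $\mathfrak H$ are self-adjoint operators affiliated with $\mathfrak M$ [20]. For bounded self-adjoint $F,F'$, Duhamel's formula gives

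$$\|e^{iF}-e^{iF'}\|\le\|F-F'\|,\qquad\|e^{iF}e^{iF'}-e^{i(F+F')}\|\le\tfrac12\|[F,F']\| .\tag{B1}$$

The first inequality extends to $\mathfrak H$ by continuity. Let $\mathfrak G$ be the real, shift-invariant space of all vectors $\xi(f)+\xi(f)^\dagger$. We claim that

$$\tau(e^{iV})=e^{-\|V\|^2/2},\qquad e^{iV}e^{iV'}=e^{i(V+V')}\qquad(V,V'\in\mathfrak G).\tag{B2}$$

The errors in these identities are invariant under $\mathcal U_t$, so we may evaluate them at the times $t_n$.

Write $V=\xi+\xi^\dagger$. Choose a traceless local $b$, supported on $r$ consecutive sites, with $\|\xi-b\|\le\eta$. Since $\|g_t(\mathcal T)\|\le1$, the vector $\mathcal U_tV$ is within $3\eta$ of a finite sum

$$F=\sum_xF_x,\qquad F_x=\hat g_t(x)\,\mathcal T^xb+\text{h.c.}$$

Construct $F'$ from $V'$ in the same way, with a common $r$. Traceless operators with disjoint supports are orthogonal. As $[F,F']$ is a sum of the traceless terms $[F_x,F'_{x'}]$ with $|x-x'|<r$, we find

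$$\|[F,F']\|^2=O\Big(\sum_x|\hat g_t(x)|^4\Big)=O(\gamma_t^2).$$

Together with Eq. (B1), this proves the second identity.

For the first, group the indices $x$ into runs of length $r$ and delete every $K$th run. For a suitable offset, the deleted indices carry at most $1/K$ of $\sum_x|\hat g_t(x)|^2$. The deletion thus changes $F$ by $O(K^{-1/2})$ in norm.

The remainder $\tilde F$ is a sum of traceless terms with disjoint supports, each of operator norm $O(K\gamma_t)$. Under $\tau$ these are independent centered random variables with bounded total variance. Taylor expansion of their characteristic functions gives $\tau(e^{i\tilde F})-e^{-\|\tilde F\|^2/2}\to0$ along $t_n$. Letting $K\to\infty$ and then $\eta\to0$ completes the proof of Eq. (B2).

### 3. Qubits cannot support the mode

Take $V=\frac12[\xi(f)+\xi(f)^\dagger]$, with $f=1_\Lambda$ or $f=i1_\Lambda$ chosen so that $\vartheta=\|V\|^2>0$. The Gram matrix of $\mathcal TV,\dots,\mathcal T^nV$ has eigenvalues in $[0,1]$ and trace $n\vartheta$. Hence $N\ge n\vartheta/2$ of its eigenvalues are at least $\vartheta/2$. The corresponding eigenvectors give orthonormal $V_1,\dots,V_N\in\mathfrak G$. With $\mathcal P=\mathcal P_{[1,n]}$,

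$$\sum_j\|(1-\mathcal P)V_j\|^2\le\frac2\vartheta\sum_{x=1}^n\|(1-\mathcal P)\mathcal T^xV\|^2=o(n),\tag{B3}$$

because $V$ is a limit of local operators.

By Eq. (B2), the $V_j$ have a joint projection-valued measure $\mathsf F$, and $\tau\circ\mathsf F$ is the standard Gaussian measure $\nu$ on $\mathbb R^N$. Write $\mathcal P\mathsf F(dy)=\rho(y)\,\nu(dy)$. The $n$-qubit matrix $\rho(y)$ is positive and has $\tau(\rho(y))=1$, so $\rho(y)\le2^n$. Therefore

$$\varrho(dy,dy')=\tau[\rho(y)\rho(y')]\,\nu(dy)\,\nu(dy')$$

is a probability measure with both marginals equal to $\nu$, and $\varrho\le2^n\,\nu\otimes\nu$.

Since $\int y_jy_j'\,d\varrho=\|\mathcal PV_j\|^2$, Eq. (B3) gives $\int|y-y'|^2d\varrho=o(n)$. For any fixed $\beta>0$, Jensen's inequality and a Gaussian integral yield

$$e^{-o(n)}\le\int e^{-\beta|y-y'|^2}d\varrho\le2^n(1+4\beta)^{-n\vartheta/4}.$$

This is false for large $n$ once $(1+4\beta)^{\vartheta/4}>2$. Thus almost every $\mu_q$ has no atoms, and (b) holds. ∎

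## Appendix C: Proof of Lemma 1

### 1. Self-adjointness

Both $\mathcal L$ and $\mathcal B$ are symmetric on local operators. Suppose $\mathcal B^*\xi=\pm i\xi$. Put $\mathcal P_n=\mathcal P_{[-n,n]}$ and $\xi_n=(\mathcal P_n-\mathcal P_{n-1})\xi$. Only the two bonds leaving $[-n,n]$ enlarge the support of $\mathcal P_n\xi$, and they commute with $\mathcal P_{n-1}\xi$. Hence

$$\|\mathcal P_n\xi\|^2=|\mathrm{Im}\langle\mathcal B\mathcal P_n\xi,\xi\rangle|\le C(n+1)\,\|\xi_n\|\,\|\xi_{n+1}\| .$$

The series $\sum_n\|\xi_n\|\|\xi_{n+1}\|$ converges while $\sum_n(n+1)^{-1}$ diverges, so $\xi=0$. This is Carleman's criterion. The same argument applies to $\mathcal L$.

### 2. A staircase circuit

Let $\kappa=\sqrt{1-\Delta^2}$ and $\lambda=\sinh(\kappa u)/\kappa$, with $\lambda=u$ when $\kappa=0$. Define

$$\check R(u)=\begin{pmatrix}1&0&0&0\\0&\mathsf c&\mathsf b&0\\0&\mathsf b&\mathsf c&0\\0&0&0&1\end{pmatrix},\qquad\mathsf c=\frac1{\cosh\kappa u+i\Delta\lambda},\qquad\mathsf b=i\lambda\mathsf c .$$

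This six-vertex matrix is unitary for real $u$, with $\check R(0)=\mathbb I$ and $\check R'(0)=ih$. It satisfies the Yang-Baxter equation [21]

$$\check R_x(u')\check R_{x+1}(u+u')\check R_x(u)=\check R_{x+1}(u)\check R_x(u+u')\check R_{x+1}(u').\tag{C1}$$

Let $G=\check R_n\check R_{n-1}\cdots\check R_{-n}$, all gates taken at $u$. For local $a$, put $a_n=GaG^{-1}$. When $n$ is large, $a_n$ acts trivially to the right of site $n+1$, and $a_{n+1}=\check R_{n+1}a_n\check R_{n+1}^{-1}$.

Let $a_n^\circ$ be the part of $a_n$ that is traceless on site $n+1$. Only this part is changed by the next gate, so $\|a_{n+1}-a_n\|\le C\|a_n^\circ\|$. Moreover, $a_{n+1}^\circ=(\mathrm{id}\otimes\Phi_u)a_n^\circ$. Here $\Phi_u$ maps a traceless one-site operator $O$ to the part of $\check R(O\otimes\mathbb I)\check R^{-1}$ that is traceless on the second site.

For real $u$, direct multiplication shows that the complementary part is $(\mathrm{Re}\,\mathsf c)\,O\otimes\mathbb I$ for $O=X,Y$, and $|\mathsf c|^2O\otimes\mathbb I$ for $O=Z$. Both factors are positive, so $\|\Phi_u\|<1$. By continuity, this persists in a complex neighborhood of each real $u$.

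Consequently $a_n$ converges exponentially fast, and locally uniformly in $u$, to an analytic limit $\mathcal G_ua$. The derivatives converge as well. For real $u$, the map $\mathcal G_u$ is an isometry, and it commutes with $\mathcal T$ by construction.

### 3. The boost relation

Let $G_{[x]}$ denote $G$ with $\check R_x$ replaced by its derivative. Differentiating Eq. (C1) at $u'=0$ gives Sutherland's relation [22],

$$i(h_xG-Gh_{x+1})=G_{[x]}-G_{[x+1]},\qquad-n\le x<n .$$

Multiplying by $x$ and summing, we obtain

$$\begin{aligned}G'={}&\Big(i\sum_{x=-n}^{n-1}xh_x+n\check R_n'\check R_n^{-1}\Big)G\\&-G\Big(i\sum_{x=-n+1}^{n}(x-1)h_x-(n+1)\check R_{-n}^{-1}\check R'_{-n}\Big).\end{aligned}$$

Put $\tilde{\mathcal B}=\mathcal T\mathcal B\mathcal T^{-1}$, which equals $\mathcal B-\mathcal L$ on local operators. For large $n$, the commutator of the second bracket with $a$ is $i\tilde{\mathcal B}a$. The commutator of the first bracket with $a_n$ differs from $i\mathcal Ba_n$ through terms of size $O(n)$ supported on sites $x\ge n$. These terms commute with $a_{n-2}$, so the difference is $O(n\|a_n-a_{n-2}\|)\to0$.

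Since $\mathcal B$ is closed, $\mathcal G_ua$ lies in its domain, and

$$\partial_u\mathcal G_ua=i\mathcal B\,\mathcal G_ua-i\mathcal G_u\tilde{\mathcal B}a .\tag{C2}$$

Thus $\partial_u(e^{-iu\mathcal B}\mathcal G_ua)=-ie^{-iu\mathcal B}\mathcal G_u\tilde{\mathcal B}a$. In integrated form, this extends from local operators to the whole domain of $\tilde{\mathcal B}$. It follows that $e^{-iu\mathcal B}\mathcal G_ue^{iu\tilde{\mathcal B}}$ is constant, hence the identity. Therefore

$$\mathcal T_u=\mathcal G_u\mathcal T .$$

This proves analyticity, and Eq. (C2) gives the derivative at zero. The map $\mathcal G_u$ is unitary and is a strong limit of inner automorphisms, so it is an automorphism of $\mathfrak M$. Conjugating $[\mathcal T_u,\mathcal T]=0$ by $e^{is\mathcal B}$ gives $[\mathcal T_{u+s},\mathcal T_s]=0$.

### 4. Large spectral parameter

As $u\to\pm\infty$, we have $\mathsf c\to0$, and $\mathsf b$ tends to a phase. Up to a scalar, $\check R$ then tends to the swap gate times $e^{i\theta_\pm Z\otimes Z}$, with real $\theta_\pm$.

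Let $a$ be neutral and supported in $[x_-,x_+]$. In this limit, $\check R_{x_+-1}\cdots\check R_{x_--1}$ becomes a cyclic permutation times

$$\exp\Big(i\theta_\pm Z_{x_--1}\sum_{x=x_-}^{x_+}Z_x\Big).$$

The exponential commutes with $a$, and the permutation sends $a$ to $\mathcal T^{-1}a$. For every real $u$, the later gates fix $\mathcal T^{-1}a$ and preserve the norm. Hence $\|\mathcal G_ua-\mathcal T^{-1}a\|\to0$, that is, $\mathcal T_ua\to a$. Density extends this to all neutral vectors. ∎
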